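# Cohomology rings of convex symplectic cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausmann and Knutson expressed the rational cohomology ring of one half of a Lerman symplectic cut in terms of the original manifold and the other half. We prove their formula for Hamiltonian actions of every compact connected Lie group and every cut along a convex invariant set. This includes polyhedral cuts and the outward-positive nonabelian cuts of Woodward and Meinrenken. The formula holds in every complex-oriented cohomology theory in which the orders of the orbifold groups are invertible. For Lerman's original cut we show that nothing needs to be inverted. Examples show that none of the hypotheses can be dropped.

## 1. Introduction

### The cut formula

Let a compact metrizable space $M$ be the union of closed subsets $M_-$ and $M_+$, with intersection $M_0$. Let $M_0\to C_0$ be a continuous surjection onto a compact metrizable space. Collapsing its fibres gives a quotient map
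$$p:M\to C=C_-\cup_{C_0}C_+,\qquad C_\pm=p(M_\pm).$$
For a homotopy commutative ring spectrum $E$, form the ring
$$A=\{(c,m)\in E^*(C_-)\times E^*(M)\;:\;p^*c=m|_{M_-}\}.$$
The isomorphisms $E^*(C_-,C_0)\cong E^*(M_-,M_0)\cong E^*(M,M_+)$ give a map $\delta:E^*(M_-,M_0)\to A$. There are also ring homomorphisms
$$\varphi:E^*(C)\to A,\quad y\mapsto (y|_{C_-},p^*y),\qquad\qquad \rho:E^*(C)\to E^*(C_+),\quad y\mapsto y|_{C_+}.$$
We say that **the cut formula holds for $E$** if there is an isomorphism of graded rings
$$A/\operatorname{im}\delta\;\cong\;E^*(C_+)$$
that sends $\varphi(y)$ to $\rho(y)$ for every $y$.

### Previous results

Let $f$ be the moment map of a circle action on a compact symplectic manifold $M$. Lerman's cut [Le] is the case $M_\pm=\{\pm f\ge0\}$, $C_0=M_0/S^1$.

* Hausmann and Knutson [HK] proved the cut formula for Lerman's cut at a regular value, in rational cohomology. They suggested that it should hold over any ring in which the orders of the finite stabilizers are invertible [HK, 1.5]. Their proof uses only that $H^*(M)\to H^*(M_\pm)$ are onto. By Frankel's perfection theorem [Fr], it therefore works over every field.
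* Matsumura and Moore [MM] proved integral formulas of this type for a toric orbifold cut by one hyperplane. They use the cohomology of quotient stacks, and their non-equivariant integral result assumes that odd cohomology vanishes.
* Cuts can also be studied as symplectic quotients. Kirwan's surjectivity theorem [Ki] has an integral version for tori under restrictive hypotheses [TW] and a K-theoretic version [HL]. The strongest result I know is due to Pomerleano and Teleman [PT]: at a regular value, the Kirwan map is split surjective over $\mathbb Z$ and over $MU$ once the orders of the stabilizers are inverted. Bai and Pomerleano [BP] had earlier proved equivariant formality in complex-oriented theories, for tori and products of unitary groups.

To my knowledge, the cut formula was not known for general polyhedral cuts or for nonabelian cuts, even over $\mathbb Q$. The proof in [HK] does not apply to them, because both maps $H^*(M;\mathbb Q)\to H^*(M_\pm;\mathbb Q)$ can fail to be onto (see §7).

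### New results

Let $K$ be a compact connected Lie group with maximal torus $T$. Let $(M,\omega)$ be a closed Hamiltonian $K$-manifold of dimension $n$, with equivariant moment map $\Phi:M\to\mathfrak k^*$. For a nonempty closed $K$-invariant set $\Delta\subset\mathfrak k^*$, put
$$M_+=\Phi^{-1}(\Delta),\quad U=\Phi^{-1}(\operatorname{int}\Delta),\quad M_-=M\setminus U,\quad M_0=M_+\setminus U.$$

**Definition.** A *cut of $M$ along $\Delta$* is a compact Hamiltonian $T$-orbifold $C_+$ with a continuous $T$-map $p:M_+\to C_+$ such that

* $p$ maps $U$ symplectomorphically onto a dense open subset of the smooth locus of $C_+$;
* $p$ maps $M_0$ onto $C_0:=C_+\setminus p(U)$.

Let $\ell$ be the least common multiple of the orders of the orbifold groups of $C_+$. The map $M_0\to C_0$ defines $C_-$ and $C$ as above. The cohomology of an orbifold always means that of its underlying space.

**Theorem 1.** *For every cut along a convex set $\Delta$, the cut formula holds for every complex-oriented $E$ in which $\ell$ is invertible. In particular, if $C_+$ is smooth, it holds in integral cohomology, complex K-theory and complex cobordism.*

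*It also holds for $H_T^*(-;\Lambda)$, where $\Lambda$ is any commutative $\mathbb Z[1/\ell]$-algebra, and for $H^*_K(-;\mathbb Q)$ if the cut is $K$-equivariant.*

Theorem 1 covers the following constructions.

1. Lerman's cut, with $K=S^1$ and $\Delta=[0,\infty)$. For $E=H\mathbb Q$ this is the main theorem of [HK].
2. Cuts of torus actions along simple rational polyhedra [LMTW].
3. The nonabelian cuts of Woodward and Meinrenken [Wo, Me] along an admissible polyhedron $\Pi=\{\eta\in\mathfrak t_+^*:\langle\beta_i,\eta\rangle\le c_i\}$ whose outward normals $\beta_i$ are dominant. These are the *outward-positive* cuts of [MT]. Here
$$\Delta=K\cdot\Pi=\{\eta:\langle \mathrm{Ad}_k\beta_i,\eta\rangle\le c_i\text{ for all }i\text{ and all }k\in K\},$$
which is convex.

When there is one cutting hyperplane, $C_-$ is the opposite symplectic cut. When facets meet, $C_-$ need not be an orbifold.

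In the original setting we can remove the invertibility hypothesis proposed in [HK], as well as the regularity of the level.

**Theorem 2.** *Let $f$ be the moment map of a circle action on a closed symplectic manifold. Put $M_\pm=\{\pm f\ge0\}$ and $C_0=M_0/S^1$, where $0$ need not be a regular value. Then the cut formula holds for every complex-oriented $E$, in particular over $\mathbb Z$, whatever the stabilizers are.*

*It also holds for $H^*_G(-;\Lambda)$, for any commutative ring $\Lambda$ and any compact Lie group $G$ that acts smoothly, commutes with the circle and preserves $f$.*

**Theorem 3 (sharpness).**

1. *If the cut formula holds for $E$ for all smooth Lerman cuts, then $E$ is complex orientable.*
2. *There is a cut of $S^2\times S^2$ along a convex polygon, with $\ell=2$, for which the formula fails over $\mathbb Z$.*
3. *There is a smooth Woodward cut along a nonconvex $\Delta$ for which the formula fails over $\mathbb Q$.*

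### Method

We replace perfection by a weaker property that survives for convex cuts: every class on $M_+$ that is pulled back from $C_+$ extends to $M$. We then apply this property to the diagonal class of $C_+$.

Several ideas come from earlier work. The Euler class argument, and the use of convex invariant functions of a moment map, go back to Atiyah–Bott [AB] and Kirwan [Ki]. The idea of running that argument in a theory where the series $[w](u)$ do not vanish, and then returning to ordinary cohomology, is from [PT]; see also [AMS]. They use Morava K-theories, and I expect that their method would also give Theorem 2. Here we work directly in $MU$, using Landweber's filtration theorem.

## 2. A criterion for the cut formula

We use representable, that is Čech, cohomology of compact pairs. It agrees with the usual theory on finite CW pairs. Every class on a closed subset extends to a neighbourhood. The group $E^*(W,W')$ depends only on $W\setminus W'$, and we also write it as $E^*_c(W\setminus W')$.

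In the general setting of §1, put $U=M_+\setminus M_0$. It is open in $M$, in $C$ and in $C_+$.

**Lemma 4.** *The cut formula holds for $E$ if and only if both of the following hold.*

* **(a)** *Every class in the image of $p^*:E^*(C_+)\to E^*(M_+)$ extends to $M$.*
* **(b)** *Every $x\in E^*_c(U)$ that maps to zero in $E^*(M)$ also maps to zero in $E^*(C_+)$.*

*Proof.* Compare the exact sequences of $(C,C_-)$ and $(M,M_-)$. Both relative groups are $E_c^*(U)$.

Let $(c,m)\in A$. The coboundary of $c$ equals that of $p^*c=m|_{M_-}$, so it vanishes. Hence $c$ extends to some $y\in E^*(C)$. The class $m-p^*y$ comes from $E^*_c(U)$. After correcting $y$ by the same element of $E_c^*(U)$ we have $\varphi(y)=(c,m)$. So $\varphi$ is onto.

The same sequences show that $\ker\varphi$ is the image in $E^*(C)$ of $\ker(E_c^*(U)\to E^*(M))$. Thus (b) says exactly that $\ker\varphi\subset\ker\rho$.

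Next compare $(C,C_+)$ and $(M,M_+)$, whose relative groups also agree. The coboundary of the first pair is $p^*$ followed by the coboundary of the second. Thus (a) says exactly that $\rho$ is onto. Finally, $\ker\rho$ is the image of $E^*(C,C_+)$, so $\varphi(\ker\rho)=\operatorname{im}\delta$. The lemma follows. ∎

From now on $R=MU[1/\ell]$. A complex-oriented $E$ in which $\ell$ is invertible is an $R$-module in the homotopy category.

We use the following standard fact. Suppose a compact Lie group $H$ acts on an $H$-CW complex $W$, with finite stabilizers whose orders divide $\ell$. Then the map from the Borel construction to $W/H$ is a $\mathbb Z[1/\ell]$-homology isomorphism. Hence
$$R^*(W/H)\cong R^*_H(W).\tag{1}$$
Smooth $H$-manifolds are $H$-CW complexes, finite ones if the manifold is compact [Il].

## 3. Euler classes in complex cobordism

Write $R^*(\mathbb{CP}^\infty)=R^*[[u]]$. Let $[w](u)$ be the Euler class of the character of weight $w$ of the circle.

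**Landweber's filtration theorem** [La]. *For a finite complex $W$, the $MU^*$-module $MU^*(W)$ has a finite filtration whose quotients are shifts of modules $MU^*/I$. Here $I=0$, or $I=(p,v_1,\dots,v_{s-1})$ with $p$ prime and $1\le s<\infty$.*

The cohomological form stated here follows from the homological one by Spanier–Whitehead duality.

Each $MU^*/I$ is a domain over which $[w](u)\ne0$ for every integer $w\neq0$. Indeed, if $I=0$ or $p\nmid w$, the linear coefficient $w$ is nonzero. Modulo $(p,v_1,\dots,v_{s-1})$ we have $[p](u)=v_su^{p^s}+\cdots\neq0$. Finally, over a domain, a composite of nonzero series without constant term is nonzero.

**Lemma 5.** *Let $F$ and $X$ be finite complexes, with $F$ connected. Let $e\in R^{2j}(\mathbb{CP}^\infty\times F)$, and let $e_0\in R^*[[u]]$ be its restriction to a point of $F$. Suppose that*
$$e_0([d](u))=\prod_{i=1}^j[w_i](u)$$
*for nonzero integers $d,w_1,\dots,w_j$. Then there is a $k$ such that, for all $a$, every $\alpha\in R^*(\mathbb{CP}^{a+k}\times F\times X)$ with $e\alpha=0$ restricts to zero on $\mathbb{CP}^a\times F\times X$.*

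*Proof.* The coefficients of $e-e_0$ lie in the nilpotent ideal $\widetilde R^*(F)$. So some power $\theta$ of $e_0$ is a multiple of $e$, and $\theta\alpha=0$.

Put $N=R^*(F\times X)$, so that $\alpha\in N[u]/(u^{a+k+1})$. Landweber's theorem gives a filtration $0=N_0\subset\dots\subset N_t=N$ whose quotients are shifts of domains $D_i=(MU^*/I_i)[1/\ell]$. By hypothesis $e_0$ is nonzero over each $D_i$, and hence so is $\theta$. Let $k_i$ be the order of vanishing of $\theta$ in $D_i[[u]]$.

Suppose $\alpha'\in N_i[u]/(u^b)$ is killed by $\theta$. Since $D_i$ is a domain, the image of $\alpha'$ in $D_i[u]/(u^{b-k_i})$ is zero. So the truncation of $\alpha'$ modulo $u^{b-k_i}$ has coefficients in $N_{i-1}$, and it is still killed by $\theta$. Descending induction on $i$ proves the lemma with $k=\sum k_i$. ∎

## 4. An extension theorem

Write $T=(S^1)^r$ and $P_m=(S^{2m+1})^r$. For a $T$-space $Y$ put $Y(m)=Y\times_TP_m$, so that $Y(0)=Y$. Working with these finite approximations avoids all questions about inverse limits.

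We consider spaces $Y=Z/H$, where $H$ is a compact connected Lie group and $Z$ is a closed $T\times H$-manifold. We assume that the $H$-stabilizers are finite, of orders dividing $\ell$. Manifolds are the case $H=1$.

Let $g$ be an invariant Morse–Bott function on $Z$, and let $Y_{\le c}=\{g\le c\}/H$. For a critical component $\widetilde F$, put $F=\widetilde F/H$. Let $\nu\to\widetilde F$ be the negative normal bundle for an invariant metric.

If a circle $S\subset T$ acts trivially on $F$ and $z\in\widetilde F$, let $S_z$ be the identity component of the stabilizer of $z$ in $S\times H$. It is a circle that finitely covers $S$. When $H=1$, it is $S$ itself.

**Definition.** The function $g$ is *adapted* if, for each critical component with $\nu\ne0$, there is a circle $S\subset T$ acting trivially on $F$ such that $S_z$ fixes no nonzero vector of $\nu_z$, for all $z\in\widetilde F$. It is *strongly adapted* if in addition $T$ acts trivially on every $F$.

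For adapted $g$, each $\nu$ has an invariant complex structure. To see this, fix a generator of $\operatorname{Lie}S$ and lift it to $\sigma_z\in\operatorname{Lie}S_z$. The lift is unique, so it depends smoothly and equivariantly on $z$. It acts on $\nu_z$ as an invertible skew operator, and we take the complex structure $\sigma_z(-\sigma_z^2)^{-1/2}$.

**Lemma 6.** *Let $g$ be adapted and let $X$ be a finite complex.*

1. *Given regular values $c<c'$ and $m\ge0$, there is an $m'\ge m$ with the following property. For every $\alpha\in R^*(Y_{\le c}(m')\times X)$, the restriction of $\alpha$ to $Y_{\le c}(m)\times X$ extends to $Y_{\le c'}(m)\times X$.*
2. *If $g$ is strongly adapted, then $R^*(Y_{\le c}(m)\times X)\to R^*(Y_{\le c}\times X)$ is onto for all $m$ and all regular values $c$.*

*Proof.* (1) By iteration we may assume that there is exactly one critical value between $c$ and $c'$. Equivariant Morse–Bott theory on $Z$ [Wa], the Thom isomorphism and (1) give isomorphisms
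$$R^*\big((Y_{\le c'}(m),Y_{\le c}(m))\times X\big)\cong\bigoplus_F R^{*-\operatorname{rk}\nu}(F(m)\times X).\tag{2}$$
They are compatible with restriction in $m$. Under (2), restricting a relative class to $F(m)\times X$ multiplies its $F$-component by the Euler class $e$ of $\nu$.

*Claim.* For each $F$ and all large $m'$, every class on $F(m')\times X$ that is killed by $e$ restricts to zero on $F(m)\times X$.

This is clear if $\nu=0$. Otherwise split $T=S\times T'$, where $S$ is the circle in the definition. Let $P'_b$ be the analogue of $P_b$ for $T'$, and put $Q_{a,b}=S^{2a+1}\times P'_b$. This is a free $T$-manifold, and
$$F\times_TQ_{a,b}=\mathbb{CP}^a\times F',\qquad F'=F\times_{T'}P'_b.$$
For fixed $b$, the Euler classes on these spaces are the restrictions of one class
$$e\in R^*_{S\times H}(\widetilde F\times_{T'}P'_b)\cong R^*(\mathbb{CP}^\infty\times F').$$

A point $[z,y]$ of $\widetilde F\times_{T'}P'_b$ is fixed by $S_z$. Restricting $e$ to this point and this subgroup gives $e_0([d](u))=\prod[w_i](u)$. Here $d$ is the degree of $S_z\to S$, and the $w_i\ne0$ are the weights of $S_z$ on $\nu_z$. So Lemma 5 applies to $F'$.

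Choose $a,b$ so large that there is a $T$-map $P_m\to Q_{a,b}$, and take $k$ from Lemma 5. For large $m'$, obstruction theory gives a $T$-map $Q_{a+k,b}\to P_{m'}$. It also shows that the composite
$$P_m\to Q_{a,b}\subset Q_{a+k,b}\to P_{m'}$$
is $T$-homotopic to the inclusion. Pulling back along this composite proves the claim.

Now choose $m'$ that works for every $F$ at this critical level. The coboundary $\partial\alpha$ restricts to zero on $Y_{\le c'}(m')\times X$. So each of its components in (2) is killed by the corresponding Euler class. By the claim, $\partial\alpha$ vanishes at level $m$. This proves (1).

(2) We induct over the critical values, proving the statement for all $m$ at once. Let $c<c'$ enclose one critical value, and let $\alpha\in R^*(Y_{\le c'}\times X)$. Given $m$, take $m'$ as in (1).

By induction, the restriction of $\alpha$ to $Y_{\le c}\times X$ lifts to level $m'$. By (1), the resulting class at level $m$ extends to a class $\alpha_1$ on $Y_{\le c'}(m)\times X$. The difference between $\alpha$ and the restriction of $\alpha_1$ comes from the group (2) at level $0$.

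Since $T$ acts trivially on $F$, we have $F(m)=(\mathbb{CP}^m)^r\times F$. So the group (2) at level $m$ surjects onto the group at level $0$. Hence the difference lifts to level $m$, and so does $\alpha$. ∎

**Proposition 7.** *Let $W$ be a regular sublevel set of an adapted function on a closed $T$-manifold $N$. Let $B$ be a regular sublevel set, possibly the whole space, of a strongly adapted function on some $Y=Z/H$ as above. Let $q:W\to B$ be a continuous $T$-map.*

1. *For every finite complex $X$, every class in $(q\times1)^*R^*(B\times X)$ extends to $N\times X$.*
2. *For every $R$-module $E$, every class in $q^*E^*(B)$ extends to $N$.*

*Proof.* (1) Take $m'$ from Lemma 6(1) for $W\subset N$ and $m=0$. By Lemma 6(2), a class on $B\times X$ lifts to $B(m')\times X$. Pull the lift back to $W(m')\times X$ and apply Lemma 6(1).

(2) Let $\mathbf B$ be the suspension spectrum of $B$ with a disjoint base point, and put $E'=R\wedge\mathbf B$. The dual of $\mathbf B$ is a desuspension of a finite pointed complex $X$. So $E'^*(-)$ is, up to a shift, a natural direct summand of $R^*(-\times X)$. By (1), assertion (2) holds for $E'$.

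Apply it to the unit map $\iota:\mathbf B\to R\wedge \mathbf B$, regarded as an element of $E'^0(B)$. We obtain $s\in E'^0(N)$ with $s|_W=q^*\iota$. A class $y\in E^j(B)$ determines, through the module structure, a map $\bar y:R\wedge\mathbf B\to\Sigma^jE$ with $\bar y\circ\iota=y$. Then $\bar y\circ s$ extends $q^*y$. ∎

**Proof of Theorem 2.** Take $T=S^1$, $H=1$ and $R=MU$. The functions $\pm f$ are Morse–Bott and their critical set is the fixed set, so they are strongly adapted.

Proposition 7(2) with $q=\mathrm{id}$ shows that $E^*(M)$ surjects onto the cohomology of every regular sublevel set of $\pm f$. Every class on $M_\pm$ extends to a neighbourhood, hence to such a sublevel set. Thus both maps $E^*(M)\to E^*(M_\pm)$ are onto.

Surjectivity for $M_+$ gives condition (a). Surjectivity for $M_-$ makes $E_c^*(U)\to E^*(M)$ injective, which gives (b). Lemma 4 now applies.

For the equivariant statement, let $V$ be a highly connected closed free $G$-manifold. The functions induced by $\pm f$ on the circle manifold $M\times_GV$ are again strongly adapted. The same argument shows that $H_G^*(M;\Lambda)\to H^*_G(M_\pm;\Lambda)$ are onto in a range of degrees that grows with the connectivity of $V$. The proof of Lemma 4 applies unchanged to $H^*_G$. ∎

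## 5. Convex sets give adapted functions

This is the only place where convexity is used.

**Proposition 8.** *Let $\Delta\subset\mathfrak k^*$ be nonempty, closed, convex and $K$-invariant. Let $O$ be a neighbourhood of $\Phi^{-1}(\Delta)$ in $M$. Then there are an adapted function $g$ on the $T$-manifold $M$ and a regular value $c$ such that*
$$\Phi^{-1}(\Delta)\subset\{g\le c\}\subset O.$$

*Proof.* Identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. Our sign convention is $\langle\xi,d\Phi(v)\rangle=\omega(\xi_M,v)$.

**Step 1: the function.** Choose $\varepsilon>0$ such that $\operatorname{dist}(\Phi(x),\Delta)<3\varepsilon$ implies $x\in O$. The function $\operatorname{dist}(\cdot,\Delta)$ is convex and invariant. Convolve it with a radial mollifier of small support and add a small positive multiple of $|\eta|^2$.

The result is a smooth invariant function $h$ whose Hessian $h''$ is uniformly positive definite. Thus $\nabla h$ is a $K$-equivariant diffeomorphism of $\mathfrak k$. It restricts to a diffeomorphism of the $T$-fixed subspace $\mathfrak t$. Invariance of $h$ gives
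$$[\nabla h(\eta),\eta]=0.\tag{3}$$

For $\lambda\in\mathfrak t$, define the $T$-invariant function
$$g(x)=h(\Phi(x)-\lambda).$$
If the approximation is close enough and $\lambda$ is small, then $|g-\operatorname{dist}(\Phi,\Delta)|<\varepsilon$ on $M$. Any regular value $c\in(\varepsilon,2\varepsilon)$ then gives the required inclusions. It remains to show that $g$ is adapted for almost every $\lambda$.

**Step 2: the choice of $\lambda$.** Let $S\subset T$ be a subtorus, possibly trivial, and let $\Sigma$ be a component of $M^S$. The centralizer $L$ of $S$ in $K$ is connected, so it preserves $\Sigma$. We have $\Phi(\Sigma)\subset\mathfrak l$, and the $\mathfrak s$-component of $\Phi$ is a constant $a$ on $\Sigma$. So $\Phi$ restricts to an $L$-equivariant map
$$\Phi_\Sigma:\Sigma\to a+(\mathfrak l\cap\mathfrak s^\perp).$$

By Sard's theorem, its critical values form an $L$-invariant null set. By the Weyl integration formula, they meet $a+(\mathfrak t\cap\mathfrak s^\perp)$ in a null set $\mathcal N$ of that affine space. Therefore
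$$\{\xi-(\nabla h)^{-1}(\beta):\ \xi\in\mathcal N,\ \beta\in\mathfrak s\}\tag{4}$$
is null in $\mathfrak t$. Indeed, it is the image of a null set under a smooth map between manifolds of the same dimension.

There are countably many pairs $(S,\Sigma)$. Choose $\lambda$ outside all the sets (4), and regular in the sense that its centralizer in $\mathfrak k$ is $\mathfrak t$.

**Step 3: the critical points.** For $x\in M$ put $\beta=\nabla h(\Phi(x)-\lambda)$. Then $dg_x=\omega(\beta_M(x),\cdot)$. So $x$ is critical exactly when $\beta_M(x)=0$.

Let $x$ be critical. Equivariance of $\Phi$ gives $[\beta,\Phi(x)]=0$, while (3) gives $[\beta,\Phi(x)-\lambda]=0$. Hence $[\beta,\lambda]=0$, so $\beta\in\mathfrak t$. It follows that $\Phi(x)=\lambda+(\nabla h)^{-1}(\beta)$ also lies in $\mathfrak t$.

Let $S\subset T$ be the closure of $\exp(\mathbb R\beta)$, and let $\Sigma$ be the component of $M^S$ through $x$. Since $\lambda$ is not in the set (4), $\Phi(x)$ is a regular value of $\Phi_\Sigma$. Thus
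$$F_x=\Sigma\cap\Phi^{-1}(\Phi(x))$$
is a submanifold, with tangent space $T_x\Sigma\cap\ker d\Phi_x$ at $x$. All its points are critical for $g$.

**Step 4: the Hessian.** Write $\beta\cdot v$ for the linearized action of $\beta$ on $T_xM$. This operator is semisimple, with kernel $T_x\Sigma$. For $v\in T_xM$ put
$$\gamma=h''(\Phi(x)-\lambda)\,d\Phi(v)\in\mathfrak k.$$
The Hessian of $g$ at $x$ is
$$\operatorname{Hess}g(v,w)=\omega(\beta\cdot v,w)+\langle\gamma,d\Phi(w)\rangle=\omega\big(\beta\cdot v+\gamma_M(x),\,w\big).\tag{5}$$

Suppose $v$ is in its null space, so that $\beta\cdot v+\gamma_M(x)=0$. Applying $d\Phi_x$ and using equivariance gives
$$[\beta,d\Phi(v)]+[\gamma,\Phi(x)]=0.$$
Differentiating (3) at $\Phi(x)-\lambda$ in the direction $d\Phi(v)$ gives
$$[\beta,d\Phi(v)]+[\gamma,\Phi(x)-\lambda]=0.$$
Subtracting, we get $[\gamma,\lambda]=0$. So $\gamma\in\mathfrak t$, and therefore $\gamma_M(x)\in T_x\Sigma$.

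The vector $\beta\cdot v=-\gamma_M(x)$ now lies in both the image and the kernel of a semisimple operator, so it is zero. Hence $v\in T_x\Sigma$ and $\gamma_M(x)=0$. The latter gives
$$\langle h''d\Phi(v),d\Phi(v)\rangle=\omega(\gamma_M(x),v)=0,$$
so $d\Phi(v)=0$. The null space is therefore exactly $T_xF_x$. It follows that the critical set coincides with $F_x$ near $x$, and that $g$ is Morse–Bott.

**Step 5: the negative bundle.** By Step 4, $\Phi$ is locally constant on the critical set, and hence so is $\beta$. Thus $S$ fixes the whole critical component through $x$.

If $v$ is an $S$-fixed tangent vector at a point of this component, then (5) gives
$$\operatorname{Hess}g(v,v)=\langle h''d\Phi(v),d\Phi(v)\rangle\ge0.$$
So all weights of $S$ on the negative bundle $\nu$ are nonzero. If $\nu\ne0$, choose a circle in $S$ on which none of these finitely many weights is trivial. This shows that $g$ is adapted. ∎

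## 6. Proof of Theorem 1

We identify $U$ with $p(U)$ and verify the two conditions of Lemma 4.

**Presenting the cut.** The orbifold $C_+$ is effective, because its smooth locus is dense. Choose a $T$-invariant compatible almost complex structure on it, and let $Z$ be its unitary frame bundle. Then $C_+=Z/H$ as in §4, with $H=\mathrm U(n/2)$.

Choose a circle in $T$ that has the same fixed set in $C_+$ as $T$. Its moment map is Morse–Bott, its critical set is that fixed set, and the normal weights are nonzero [LT]. So its pullback to $Z$ is strongly adapted.

The space $C_+$ is a finite $T$-CW complex, hence a $T$-ANR [Mu]. So $p$ extends to a $T$-map on an invariant neighbourhood $O$ of $M_+$. Proposition 8 gives a regular sublevel set $W$ of an adapted function with $M_+\subset W\subset O$. Let $q:W\to C_+$ be the resulting extension of $p$.

**Condition (a).** This is Proposition 7(2) applied to $q$, followed by restriction to $M_+$.

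**Condition (b).** We first construct a diagonal class for $C_+$. The map
$$j:Z\times H\to Z\times Z,\qquad (z,k)\mapsto(z,kz),$$
is an $H\times H$-equivariant immersion of closed manifolds. Its normal bundle is the pullback of the complex bundle $TC_+$. The equivariant Pontryagin–Thom construction and (1) give a class
$$D=j_!(1)\in R^n_{H\times H}(Z\times Z)\cong R^n(C_+\times C_+).$$
Over $U$ the group $H$ acts freely, so over $U\times C_+$ the map $j$ is a closed embedding. Hence $D|_{U\times C_+}$ is the image of the Thom class $\tau$ of the diagonal $\operatorname{diag}(U)$. This diagonal is a closed subset of $U\times C_+$ contained in the manifold $U\times U$.

Apply Proposition 7(1) with $X=C_+$. It gives a class $\widehat D\in R^n(M\times C_+)$ that agrees with $D$ on $U\times C_+$. Define
$$\Gamma:E^*(M)\to E^*(C_+),\qquad \Gamma(y)=\pi_!\big(\widehat D\cdot \mathrm{pr}_M^*y\big).$$
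Here $\pi_!$ is integration along the closed almost complex fibre of the projection $\pi:M\times C_+\to C_+$.

Let $x\in E^*_c(U)$, with images $x_M\in E^*(M)$ and $x_{C_+}\in E^*(C_+)$. We claim that
$$\Gamma(x_M)=x_{C_+}.\tag{6}$$

Represent $x$ in $E^*(U,U\setminus\Omega)$, with $\Omega\subset U$ compact. The product $\widehat D\cdot\mathrm{pr}_M^*x$ is supported on $\Omega\times C_+$. By excision it depends only on $\widehat D|_{U\times C_+}$. It is therefore the image of
$$\tau\cdot\mathrm{pr}_M^*x=\operatorname{diag}_!(x),$$
a class supported on $\operatorname{diag}(\Omega)$.

The diagonal is a section of $\pi$ over $U$, and its normal bundle is the vertical tangent bundle $TU$. The complex structures on $TU$ coming from $M$ and from $C_+$ are homotopic, since both are compatible with $\omega$. Hence $\pi_!\operatorname{diag}_!(x)=x$, which proves (6).

Equation (6) implies (b). By Lemma 4, the cut formula holds for $E$.

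**Equivariant versions.** Replace every $T$-space $Y$ above by $Y(m)$. Since $T$ is abelian, it still acts, through the first factor. The adapted function on $M$ descends to an adapted function on $M(m)$. The strongly adapted function on $Z$ descends to a strongly adapted function on $Z(m)$, and $C_+(m)=Z(m)/H$ has the same orbifold groups as $C_+$.

Both $M(m)$ and $C_+(m)$ are bundles over $(\mathbb{CP}^m)^r$. They inherit almost complex structures, which are homotopic on $U(m)$. These data and the map $q(m)$ are all that the proofs of (a) and (b) used. Taking $m$ large gives (a) and (b) for $H^*_T(-;\Lambda)$ in each degree.

If the cut is $K$-equivariant, both conditions pass to $H_K^*(-;\mathbb Q)$, which is a natural direct summand of $H^*_T(-;\mathbb Q)$. The proof of Lemma 4 applies unchanged to both theories. ∎

## 7. Proof of Theorem 3

**(1) Complex orientability is necessary.** Let the circle act on $M=\mathbb{CP}^k$, $k\ge2$, by $[z_0:tz_1:\dots:tz_k]$. Cut at an intermediate level, with $M_+$ the side that contains $\mathbb{CP}^{k-1}=\{z_0=0\}$.

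The projection $M_+\to\mathbb{CP}^{k-1}$ is a homotopy equivalence, and it factors through $C_+$. So $p^*:E^*(C_+)\to E^*(M_+)$ is onto. Condition (a) then says that $E^*(\mathbb{CP}^k)\to E^*(\mathbb{CP}^{k-1})$ is onto.

If this holds for all $k$, the standard generator of $\widetilde E^2(\mathbb{CP}^1)$ extends compatibly to every $\mathbb{CP}^k$. By the Milnor sequence it extends to $\mathbb{CP}^\infty$. Such an extension is a complex orientation.

**(2) In Theorem 1, $\ell$ must be inverted.** Let $M=S^2\times S^2$ be the toric manifold with moment image $[-2,2]^2$. Cut along $\Delta=\{|x|+|y|\le1\}$. Then $\ell=2$, $U=T^2\times\operatorname{int}\Delta$, and $C_0$ is a cycle of four 2-spheres. We use integer coefficients.

We have $H_c^3(U)\cong H_1(T^2)=\mathbb Z^2$. The coboundary $H^2(C_0)\to H^3_c(U)$ sends the four generators, up to sign, to the classes $(\pm1,\pm1)$ of the collapsed circles. Since $H^3(C_0)=0$,
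$$H^3(C_+)\cong\mathbb Z^2/\langle(1,1),(1,-1)\rangle\cong\mathbb Z/2.$$

On the other hand, $H^3(M)=0$, and $H^3(C_-,C_0)\to H^3(C_-)$ is onto. So $\delta$ is onto in degree $3$, and $A/\operatorname{im}\delta$ vanishes in that degree.

**(3) Convexity cannot be dropped.** Let $K=SO(3)$ act diagonally on $M=(S^2)^3$, with $\Phi(x_1,x_2,x_3)=x_1+x_2+x_3$ for unit vectors $x_i$. The action is free away from collinear triples, and collinear triples have $|\Phi|\in\{1,3\}$. So Woodward's cut at $|\Phi|=\frac12$ produces two smooth manifolds. Take the nonconvex side $\Delta=\{|\eta|\ge\frac12\}$, and use rational coefficients.

The level $\Phi^{-1}(0)$ is a single free orbit, so $M_-\cong SO(3)\times D^3$. The reduced space at a vector of length $\frac12$ is a closed oriented surface with finite fundamental group, hence a sphere. It follows that $C_0\cong S^2\times S^2$.

By duality, $H^j(M,M_+)\cong H_{6-j}(SO(3))$. This is $\mathbb Q$ for $j=3,6$ and zero otherwise. Since $b_2(M)=3$ and $M$ has no odd cohomology, we get
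$$b_1(M_\pm)=0,\qquad b_2(M_-)=0,\qquad b_2(M_+)=4.$$
The Gysin sequences
$$H^1(M_\pm)\to H^0(C_0)\to H^2(C_\pm)\to H^2(M_\pm)\to H^1(C_0)$$
then give $b_2(C_-)=1$ and $b_2(C_+)=5$. But the degree $2$ part of $A$ has dimension at most $b_2(C_-)+b_2(M)=4$. So the formula fails. ∎

In this last example neither restriction $H^*(M;\mathbb Q)\to H^*(M_\pm;\mathbb Q)$ is onto: one fails in degree $2$ and the other in degree $3$. The argument of [HK] therefore applies to neither half. Nevertheless, Theorem 1 applied to the ball $\{|\eta|\le\frac12\}$ computes the cohomology ring of the inner half from $M$ and the outer half, over $\mathbb Z$.
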